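\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\nb}{\nabla}
\newcommand{\pr}{\partial}
\newcommand{\les}{\lesssim}
\newcommand{\eps}{\varepsilon}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\gin}{g_{\mathrm{in}}}
\newcommand{\lin}{\lambda_{\mathrm{in}}}
\allowdisplaybreaks

\begin{document}

\title[A short proof of Landau damping for VPFP]{A short proof of Landau damping and enhanced dissipation for the Vlasov-Poisson equation with nonlinear Fokker-Planck collisions}
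\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bedrossian, Zhao and Zi proved Landau damping and enhanced dissipation for Gevrey-$\frac1s$ perturbations of the Maxwellian in the Vlasov-Poisson equation with nonlinear Fokker-Planck collisions of frequency $0<\nu\ll1$. We give a short, self-contained proof of their theorem. It uses one pointwise bound for the linear Fokker-Planck flow, one energy inequality, and a fixed point argument in a single norm for the moments. The proof also reaches the endpoint: the perturbation may have size $\epsilon\nu^{\frac{1-3s}{3-3s}}$ when $0<s\le\frac13$, and size $\epsilon$ when $\frac13\le s\le1$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
{\small\tableofcontents}

\section{Introduction}

We study a weakly collisional electron plasma on $\T^n_x\times\R^n_v$, where $\T=\R/2\pi\Z$. Its distribution function solves the Vlasov-Poisson-Fokker-Planck (VPFP) system
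\begin{equation}\label{VPFP}
\begin{cases}
\pr_tF+v\cdot\nb_xF+E\cdot\nb_vF=\nu\varrho\big(\vartheta\Delta_vF+\nb_v\cdot((v-u)F)\big),\\[1mm]
E=-\nb_x(-\Delta_x)^{-1}(\varrho-1),\\[1mm]
\big(\varrho,\ \varrho u,\ \varrho|u|^2+n\varrho\vartheta\big)=\displaystyle\int_{\R^n}(1,v,|v|^2)F\,dv,
\end{cases}
\end{equation}
with collision frequency $0<\nu\ll1$. The collision operator depends on the local density $\varrho$, velocity $u$ and temperature $\vartheta$. The flow conserves the mass, the momentum and the energy $\frac12\iint|v|^2F+\frac12\int|E|^2$. We assume that these quantities agree with those of the Maxwellian $\mu=(2\pi)^{-n/2}e^{-|v|^2/2}$.

Write $F=\mu+g$ and $(\rho,M_1,M_2)=\int(1,v,|v|^2)g\,dv$. The field and the pressure perturbation $p=\varrho\vartheta-1$ are
\begin{equation}\label{Ep}
E=-\nb_x(-\Delta_x)^{-1}\rho,\qquad p=\frac1n\Big(M_2-\frac{|M_1|^2}{1+\rho}\Big),
\end{equation}
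and we put $M_\theta=\varrho(\vartheta-1)=p-\rho$. Let $P_0$ be the average in $x$, and let $P_{\ne}=I-P_0$. The normalization of the conserved quantities reads
\begin{equation}\label{cons}
P_0\rho=0,\qquad P_0M_1=0,\qquad P_0M_2=-P_0|E|^2,
\end{equation}
and the perturbation solves
\begin{equation}\label{eq-g}
\begin{aligned}
&\pr_tg+v\cdot\nb_xg-\nu\nb_v\cdot(\nb_vg+vg)=\cN[\mu+g],\qquad g(0)=\gin,\\
&\cN[f]:=-E\cdot\nb_vf+\nu\nb_v\cdot\big(p\nb_vf+\rho vf-M_1f\big).
\end{aligned}
\end{equation}

When $\nu=0$, phase mixing makes the field decay. This is \textbf{Landau damping}. The obstacle at the nonlinear level is the \textbf{plasma echo}, in which one mode of the density excites another at a later time. Mouhot and Villani \cite{MV} overcame it for analytic and nearly analytic data. Bedrossian, Masmoudi and Mouhot \cite{BMM} treated the Gevrey-$\frac1s$ classes with $s>\frac13$, and Grenier, Nguyen and Rodnianski \cite{GNR} shortened the proof. Ionescu, Pausader, Wang and Widmayer \cite{IPWW} reached $s=\frac13$.

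When $\nu>0$, mixing and diffusion together damp the nonzero spatial modes on the time scale $\nu^{-1/3}$. This \textbf{enhanced dissipation} limits the echoes. The \textbf{stability threshold problem} asks, for a given norm, how small $\gamma$ can be if all perturbations of size $\epsilon\nu^\gamma$ are to exhibit both effects. In Sobolev spaces $\gamma=\frac13$ suffices, by Bedrossian \cite{B17} for \eqref{VPFP} and by Chaturvedi, Luk and Nguyen \cite{CLN} for Landau collisions. In Gevrey classes, Bedrossian, Zhao and Zi \cite{BZZ} obtained the exponent $\frac{1-3s}{3-3s}$ for \eqref{VPFP}, up to the endpoint. Luo \cite{Luo} obtained it with the endpoint for the linear Fokker-Planck operator. See \cite{BZZ2} for Gevrey data with Landau collisions, and \cite{Luo2,ZZ1,ZZ2} for results on the sharpness of thresholds.

\subsection{Main result}
We call $g$ \emph{regular} if $\br v^mg\in L^\infty_{\mathrm{loc}}([0,\infty);H^N_{x,v})$ for every $N$, with $m$ as below.

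\begin{thm}\label{main}
Let $n\ge1$, $0<s\le1$, $\lin>0$ and $m>n+4$. Put
\[
\gamma=\frac{1-3s}{3-3s}\quad\text{if }s\le\tfrac13,\qquad \gamma=0\quad\text{if }s\ge\tfrac13,\qquad\text{and}\qquad\delta=10^{-3}.
\]
There are $\epsilon_0,\nu_0,\lambda,C>0$, depending only on $n,s,\lin,m$, with the following property. Suppose that $0<\nu\le\nu_0$, that the real function $\gin$ satisfies \eqref{cons}, and that
\begin{equation}\label{data}
\eps:=\big\|e^{\lin\br{\nb_{x,v}}^s}\big(\br v^me^{2\nu|v|^2}\gin\big)\big\|_{L^2_{x,v}}\le\epsilon_0\nu^\gamma.
\end{equation}
Then \eqref{eq-g} has a unique global regular solution with $1+\rho>0$. For all $t\ge0$ it obeys the stability bound
\begin{equation}\label{stab}
\big\|e^{\lambda\br{\nb_{x,v}}^s}\big(g(t,x+tv,v)\big)\big\|_{L^2_{x,v}}\le C\eps
\end{equation}
and the following decay estimates.
\begin{enumerate}
\item Enhanced dissipation: $\|P_{\ne}g(t)\|_{L^2_{x,v}}\le C\eps e^{-\delta\nu^{1/3}t}$.
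\item Relaxation of the zero mode: $\|P_0g(t)\|_{L^2_v}\le C\eps e^{-\nu t}$.
\item Landau damping: $\|(\rho,M_1,M_\theta)(t)\|_{L^\infty_x}\le C\eps e^{-\lambda\br t^s}e^{-\delta\nu^{1/3}t}$.
\end{enumerate}
\end{thm}

\begin{rem}
Theorem \ref{main} contains \cite[Theorem 1.1]{BZZ}, where the smallness of $\nu$ and the normalization \eqref{cons} are standing assumptions. That theorem takes $s_{\mathrm k}\in[0,\frac13]$, $s>s_{\mathrm k}$, and data of size $\epsilon\nu^{\gamma'}$ with $\gamma'\ge\frac{1-3s_{\mathrm k}}{3-3s_{\mathrm k}}$. In particular $\gamma'\ge\gamma$. Its norm is \eqref{data} with $m\ge n+12$ and additional derivatives. Its conclusions are (1)--(3), with $\epsilon\nu^{\gamma'}$ in place of $\eps$ and a negative power of $\br t$ in place of $e^{-\lambda\br t^s}$. To our knowledge the endpoint $s=s_{\mathrm k}>0$ is new for nonlinear collisions. We do not discuss the collisionless limit, which is a separate theorem in \cite{BZZ}.
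\end{rem}

\subsection{Main ideas}
The proof in \cite{BZZ} propagates ten bootstrap bounds. They include three energy functionals, each summed over a hierarchy of weights $v^\alpha$. The functionals are written in $\nu$-dependent coordinates and contain a multiplier that produces enhanced dissipation. Three observations let us dispense with this structure.

\subsubsection{Friction is a harmless shift of frequency}
The characteristics of the linear Fokker-Planck flow differ from those of free transport by a shift $\zeta$ in frequency. Diffusion supplies a factor $e^{-|\zeta|}$, which pays for this shift in each of our weights (Lemma \ref{lem-S}). We can therefore use the collisionless weights and the collisionless geometry of echoes for all time. The same bound holds for derivatives in frequency, so $\rho$, $M_1$ and $M_2$ are estimated together.

\subsubsection{The energy need not decay}
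We use one energy, and we let it grow like $e^{C\nu t}$. Every term of $\cN$ contains a moment, and the moments decay much faster than this. Duhamel's formula then gives all the decay of $g$, at the cost of one derivative. No hypocoercivity is needed.

\subsubsection{The moments lose no derivative where it matters}
The field is one derivative smoother than $\rho$, but the coefficients of the collision operator are not. A loss of derivatives in the moments is therefore costly, and it leads to the third energy in \cite{BZZ}. We weight the $k$-th mode of the moments by
\[
\omega_k=\br k^{-1}+\nu^{1/2}.
\]
The second summand is all that the energy estimate requires of the collision coefficients, and diffusion provides it through one Cauchy-Schwarz inequality in time. The field and the collisions can then be treated as a single source term.

\subsubsection{Ideas taken from earlier work}
The Gaussian velocity weight with a decreasing rate of order $\nu$ is from \cite{BZZ}. The balance between echoes and dissipation that determines $\gamma$, and the perturbative treatment of the Penrose condition, follow \cite{BZZ,Luo}. The use of the explicit Fokker-Planck flow in this problem goes back to \cite{B17}. The Gevrey weight \eqref{def-A} is that of \cite{IPWW}, as adapted to general $s$ in \cite{Luo}. A top energy growing like $e^{C\nu t}$ also appears in \cite{Luo}, where it is paired with a hypocoercive one. The transport commutator is handled as in \cite{BMM}. Estimating the density pointwise in time through the resolvent, while giving up a power of $|k|$, is the approach of \cite{GNR,IPWW}. The order of the norms in \eqref{def-B} is that of Chemin and Lerner \cite{CL}.

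\subsection*{Notation}
We write $\br X=(1+|X|^2)^{1/2}$ and $\hat f_k(\xi)=(2\pi)^{-n}\iint e^{-ik\cdot x-i\xi\cdot v}f\,dxdv$, and similarly $\hat u_k$ for functions of $x$. We set
\[
[f]^j_k(\xi)=\sum_{|\alpha|\le j}|\pr_\xi^\alpha\hat f_k(\xi)|.
\]
The constants $c$, $C$ and those implicit in $\les$ depend only on $n,s,\lin,m$. Throughout, $\nu$ is small in terms of these parameters.

\section{The working system}

\subsection{Reformulation (I): the distribution function}
We regard the moments as given. Let $\bM=(\rho,M_1,M_2^{\ne})$ be a triple of real functions of $(t,x)$ with zero mean in $x$. Define $E$ and $p$ by \eqref{Ep}, with $M_2:=M_2^{\ne}-P_0|E|^2$, and put $U=(\rho,M_1,p)$. Then \eqref{eq-g} is a \emph{linear} equation for $g$. If $S(t)$ is the solution operator of its left-hand side, then
\begin{equation}\label{duh}
g(t)=S(t)\gin+\int_0^tS(t-\tau)\cN[\mu+g](\tau)\,d\tau.
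\end{equation}
In Fourier variables $S(t)$ is generated by $(k-\nu\xi)\cdot\nb_\xi-\nu|\xi|^2$. Hence
\begin{equation}\label{def-S}
\widehat{(S(t)f)}_k(\xi)=e^{-Q}\hat f_k(\Xi),\qquad \Xi(t)=e^{-\nu t}\xi+\frac{1-e^{-\nu t}}{\nu}k,\qquad Q(t)=\nu\int_0^t|\Xi(\tau)|^2d\tau.
\end{equation}
Put $\zeta=\Xi-\xi-kt$ and $a=\delta\nu^{1/3}$. The next lemma is proved in Appendix \ref{app-S}.

\begin{lem}\label{lem-S}
For $j\le3$ and all $t\ge0$, $k\in\Z^n$, $\xi\in\R^n$,
\[
[S(t)f]^j_k(\xi)\les e^{-4at\mathbf 1_{k\ne0}}\,e^{-Q/4}\,e^{-|\zeta|}\,[f]^j_k(\xi+kt+\zeta).
\]
\end{lem}

The source term has the Fourier transform
\[
\widehat{\cN[f]}_k(\xi)=-\sum_{l}\big(i\xi\cdot(\hat E_l+\nu\hat M_{1,l})+\nu\hat p_l|\xi|^2+\nu\hat\rho_l\,\xi\cdot\nb_\xi\big)\hat f_{k-l}(\xi).
\]
This vanishes at $\xi=0$, and for $j\le3$ it satisfies
\begin{equation}\label{src}
[\cN[f]]^j_k(\xi)\les\br\xi\sum_l\big(\br l^{-1}+\nu\br\xi\big)|\hat U_l|\,[f]^{j+1}_{k-l}(\xi).
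\end{equation}

\subsection{Reformulation (II): the moments}
Let $\Pi f=P_{\ne}\int(1,v,|v|^2)f\,dv$, so that $|\widehat{(\Pi f)}_k|\les[f]^2_k(0)$. We must solve $\bM=\Pi g$. The only part of $\Pi g$ that depends on $\bM$ without a small factor is $-\cK\bM$, where
\[
\cK\bM(t)=\int_0^t\Pi S(t-\tau)\big(E(\tau)\cdot\nb_v\mu\big)\,d\tau.
\]

\begin{lem}\label{lem-K}
There is $c_*=c_*(n)\in(0,\frac12]$ such that, for small $\nu$, the operators $\cK$ and $(I+\cK)^{-1}-I$ act on each mode $k\ne0$ as convolutions on $[0,t]$ with kernels $O(e^{-c_*|k|t})$.
\end{lem}

This is linear Landau damping; the proof is in Section \ref{sec-volterra}. The equation $\bM=\Pi g$ is now equivalent to
\begin{equation}\label{def-Phi}
\bM=\Phi(\bM):=(I+\cK)^{-1}(\Pi g+\cK\bM).
\end{equation}

\section{Proof of the main theorem}

\subsection{Weights and norms}
Fix $\sigma=2n+8$, $\lambda=\frac1{16}\min\{\lin,c_*\}$ and $\varphi(t)=(1+t)^{-s/2}$. For $X\in\R^{2n}$ and $r=\br X$, let
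\begin{equation}\label{def-A}
\Lambda(t,X)=\lambda r^s\big(1+\varphi(t)+\varphi(tr^{s-1})\big),\qquad A(t,X)=\br X^\sigma e^{\Lambda(t,X)}.
\end{equation}
Both functions decrease in $t$. At time $t$, the value $\hat f_k(\xi)$ is always weighted at the point $X=(k,\xi+kt)$. With this convention, define
\begin{equation}\label{def-G}
G_k(t)=\sup_\xi\,(1+\nu^{1/2}|\xi|)A(t,X)[g(t)]^4_k(\xi),\qquad \|f\|_{\cZ_t}=\sup_{k,\xi}\,\frac{A(t,X)}{\br X}[f]^3_k(\xi).
\end{equation}
For functions of $(t,x)$ we use the norm
\begin{equation}\label{def-B}
\|u\|_B=\Big\|\sup_{t\ge0}B_k(t)|\hat u_k(t)|\Big\|_{\ell^2_k},\qquad B_k(t)=b(t)\,\Omega_k(t)\,e^{\Lambda(t,k,kt)},
\end{equation}
where
\[
b(t)=\br t^{\sigma+3}e^{2at},\qquad\Omega_k(t)=\omega_k\br k^\sigma+b(t),\qquad\omega_k=\br k^{-1}+\nu^{1/2}.
\]
The summand $b$ in $\Omega_k$ gives the low modes extra decay, which will offset the growth of the energy. Indeed,
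\begin{equation}\label{Om}
\Omega_k(t)\ge\big(\br k^{\sigma-1}b(t)\big)^{1/2}\ge\br k^n\br t^3e^{at}.
\end{equation}
The other properties of the weights are collected in Appendix \ref{app-A}.

\subsection{The main estimates}
Let $\eps\le R\le c\nu^\gamma$ with $c$ small. Let $\cB_R$ be the set of real, mean-zero $\bM\in C([0,\infty);L^2_x)$ with $\|\bM\|_B\le R$. By Lemma \ref{lem-B}, $\|\cdot\|_B$ is an algebra norm. Expanding $(1+\rho)^{-1}$ in \eqref{Ep}, we get for $\bM\in\cB_R$
\begin{equation}\label{U}
\|U\|_B\les R,\qquad\text{and hence}\qquad\big\|\omega_kA(t,k,kt)\hat U_k(t)\big\|_{\ell^2_k}\les R\br t^{-3}e^{-2at}.
\end{equation}
In particular $1+\rho\ge\frac12$ and $1+p\ge\frac12$.

\begin{prop}[Distribution function]\label{prop-g}
For $\bM\in\cB_R$, the linear equation \eqref{eq-g} has a regular solution, and
\begin{gather}
\sum_k\int_0^\infty\br t^{-2}e^{-2at}G_k(t)^2\,dt\les R^2,\qquad\|G(0)\|_{\ell^2}\les\eps,\label{high}\\
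\|P_0g(t)\|_{\cZ_t}+e^{at}\|P_{\ne}g(t)\|_{\cZ_t}\les R.\label{low}
\end{gather}
On finite time intervals, each norm $\|\br v^mg\|_{H^N}$ is bounded uniformly over $\cB_R$.
\end{prop}

\begin{prop}[Moments]\label{prop-M}
There is $C_0\ge1$ such that $\|\Phi(\bM)\|_B\le C_0(\eps+\nu R+\nu^{-\gamma}R^2)$ for $\bM\in\cB_R$.
\end{prop}

\begin{prop}[Zero mode]\label{prop-0}
For $\bM\in\cB_R$ we have $\|P_0g(t)\|_{L^2_v}\les Re^{-\nu t}$.
\end{prop}

Proposition \ref{prop-g} is proved in Section \ref{sec-g}, independently of the other two. These are proved in Sections \ref{sec-M} and \ref{sec-0}.

\subsection{Proof of Theorem \ref{main}}
Take $R=3C_0\eps$. For small $\epsilon_0$ and $\nu_0$, Proposition \ref{prop-M} shows that $\Phi$ maps $\cB_R$ into itself.

\emph{Step 1: the fixed point.} Let $g^1,g^2$ be regular solutions associated with $\bM^1,\bM^2\in\cB_R$. Their difference $z$ solves
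\[
\pr_tz+v\cdot\nb_xz-\nu\nb_v\cdot(\nb_vz+vz)-\cN^1[z]=(\cN^1-\cN^2)[\mu+g^2].
\]
Multiply by $\br v^{2n+4}z$ and integrate by parts, using $1+p^1\ge0$. The coefficients $E$ and $U$ are Lipschitz functions of $\bM$ in $L^2_x$, and $\br v^{n+3}\nb_v^jg^2$ is bounded in $L^\infty_xL^2_v$ for $j\le2$. So on $[0,T]$,
\begin{equation}\label{diff}
\frac d{dt}\|\br v^{n+2}z\|_{L^2}^2\le C_T\big(\|\br v^{n+2}z\|_{L^2}^2+\|\bM^1-\bM^2\|_{L^2_x}^2\big).
\end{equation}
In particular $\bM$ determines $g$, and $\Phi$ is well defined. By Proposition \ref{prop-g}, $C_T$ is uniform over $\cB_R$. Since $\|\Pi z\|_{L^2_x}\les\|\br v^{n+2}z\|_{L^2}$, Gr\"onwall's inequality and Lemma \ref{lem-K} give
\[
\|\Phi(\bM^1)(t)-\Phi(\bM^2)(t)\|_{L^2_x}^2\le C_T'\int_0^t\|\bM^1-\bM^2\|_{L^2_x}^2\,d\tau,\qquad t\le T.
\]
The squared distance between $\Phi^{j+1}(0)$ and $\Phi^j(0)$ in $C([0,T];L^2_x)$ is thus $O((C_T'T)^j/j!)$ for every $T$. The iterates converge to a fixed point $\bM$, which lies in $\cB_R$ by Fatou's lemma.

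\emph{Step 2: the spatial averages.} Since $\bM=\Pi g$, the moments of $g$ are $(\rho+d_0,M_1+d_1,M_2+d_2)$, where the $d_j$ depend only on $t$. They vanish at $t=0$ by \eqref{cons}. The function $F=\mu+g$ solves
\[
\pr_tF+v\cdot\nb_xF+E\cdot\nb_vF=\nu\nb_v\cdot\big((1+p)\nb_vF+(1+\rho)vF-M_1F\big).
\]
Integration gives $d_0=0$ and $\pr_t\rho+\nb_x\cdot M_1=0$. Hence $\frac d{dt}P_0|E|^2=-2P_0(E\cdot M_1)$. Testing with $v$ gives $d_1'=P_0((1+\rho)E)-\nu d_1=-\nu d_1$, so $d_1=0$. Testing with $|v|^2$ and using the definition of $p$ gives
\[
\frac d{dt}\big(d_2-P_0|E|^2\big)=2P_0(E\cdot M_1)-2\nu d_2,
\]
so $d_2=0$. Thus $g$ solves the nonlinear problem.

Any other regular solution $g^2$ with positive density satisfies \eqref{cons} for all time. Then \eqref{diff} holds with $g^1=g$, $\bM^j=\Pi g^j$ and a constant depending on $g^2$. This gives $g^2=g$.

\emph{Step 3: the decay.} The function $\br X^{1-\sigma}$ is square integrable on $\Z^n\times\R^n$, so \eqref{low} gives \eqref{stab} and (1). Proposition \ref{prop-0} is (2). For $k\ne0$, \eqref{Om} gives $B_k(t)\ge\br k^ne^{\lambda\br t^s+at}$. Therefore $\|\bM(t)\|_{L^\infty}\les Re^{-\lambda\br t^s-at}$. Since $\|p\|_{L^\infty}\les\|\bM\|_{L^\infty}$, this proves (3). \qed

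\section{Density and higher order moment estimates}\label{sec-M}

\subsection{The Volterra equation}\label{sec-volterra}
Let $\psi$ be a first or second derivative of $\mu$, and let $u=u(x)$. The derivatives of $\hat\psi$ are $O(e^{-|\xi|})$, and $|\zeta|+|kt+\zeta|\ge|k|t$. So Lemma \ref{lem-S} gives
\begin{equation}\label{Smu}
[S(t)(u\psi)]^2_k(0)\les e^{-|k|t}|\hat u_k|.
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem-K}]
By \eqref{Smu}, $\widehat{(\cK\bM)}_k=\mathbf K_k*\hat\rho_k$ with $|\mathbf K_k(t)|\les|k|^{-1}e^{-|k|t}$. Let $K_k$ be the density component of $\mathbf K_k$. It suffices to solve $\mathcal R_k+K_k*\mathcal R_k=K_k$ with $\mathcal R_k$ uniformly bounded in the convolution algebra $L^1(\R_+,e^{c_*|k|t}dt)$. Indeed, $(I+\cK)^{-1}-I$ then convolves the density component with $\mathbf K_k*\mathcal R_k-\mathbf K_k=O(e^{-c_*|k|t})$.

For any $c_*\le\frac12$, the norm of $K_k$ in this algebra is $O(|k|^{-2})$. A Neumann series therefore handles all but finitely many $k$. For each remaining $k$, \eqref{def-S} and dominated convergence show that $K_k\to K_k^0=te^{-|k|^2t^2/2}$ in norm as $\nu\to0$. Inversion is continuous on the open set of invertible elements of a Banach algebra, so we need only treat $K_k^0$.

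The Laplace transform $\widetilde K$ of $K_k^0$ is entire and tends to zero at infinity in $\operatorname{Re}z\ge-|k|$. Also $\widetilde K(0)>0$, and
\[
\operatorname{Im}\widetilde K(iy)=-\sqrt{\pi/2}\;y|k|^{-3}e^{-y^2/(2|k|^2)}\ne0\qquad\text{for real }y\ne0.
\]
Thus $1+\widetilde K(iy)$ avoids $(-\infty,0]$. By the argument principle, $1+\widetilde K$ has no zero in $\operatorname{Re}z\ge0$. It then has none in $\operatorname{Re}z\ge-c_*|k|$ if $c_*$ is small. The Paley-Wiener theorem \cite[Chapter 2, Theorem 4.1]{GLS} states that $\mathcal R+K*\mathcal R=K$ has a solution in $L^1(\R_+)$ whenever $K\in L^1(\R_+)$ and its Laplace transform omits the value $-1$ in $\operatorname{Re}z\ge0$. Apply it to $e^{c_*|k|t}K_k^0$.
\end{proof}

We turn to Proposition \ref{prop-M}. By Lemmas \ref{lem-K} and \ref{lem-B}, $(I+\cK)^{-1}$ is bounded for $\|\cdot\|_B$. By \eqref{duh}, $\Pi g+\cK\bM=\mathbf I+\mathbf N_\mu+\mathbf N_g$, where $\mathbf I=\Pi S(t)\gin$ and
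\[
\mathbf N_\mu=\nu\int_0^t\Pi S(t-\tau)\big((p-\rho)\Delta_v\mu-M_1\cdot\nb_v\mu\big)d\tau,\qquad\mathbf N_g=\int_0^t\Pi S(t-\tau)\cN[g]\,d\tau.
\]

\subsection{Linear contributions}
By \eqref{B-shift} with $\tau=0$, we have $B_k(t)e^{-4at}\les A(0,k,kt)$. Lemma \ref{lem-S} and \eqref{A-shift} then give $B_k|\hat{\mathbf I}_k|\les G_k(0)$. Hence $\|\mathbf I\|_B\les\eps$. By \eqref{Smu}, Lemma \ref{lem-B} and \eqref{U}, we have $\|\mathbf N_\mu\|_B\les\nu R$.

\subsection{Nonlinear contributions}
Let $u_l=\sup_tB_l|\hat U_l|$, so that $\|u\|_{\ell^2}\les R$. Fix $k\ne0$ and $t$. In this subsection $\Xi$, $Q$ and $\zeta$ are evaluated at time $t-\tau$ and $\xi=0$. In particular $|\Xi|\le|k|(t-\tau)$. Lemma \ref{lem-S} and \eqref{src} give
\begin{equation}\label{Ng}
B_k(t)|\widehat{(\mathbf N_g)}_k(t)|\les\sum_lu_l\int_0^tWJ\,d\tau,
\end{equation}
where
\[
W=\frac{B_k(t)e^{-4a(t-\tau)}}{B_l(\tau)},\qquad J=e^{-Q/4-|\zeta|}\br\Xi\big(\br l^{-1}+\nu\br\Xi\big)[g(\tau)]^3_{k-l}(\Xi).
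\]
Put
\[
Y=(k-l,kt-l\tau),\qquad\Gamma=\Lambda(\tau,k,kt)-\Lambda(t,k,kt)\ge0.
\]
The cases $|k|\le2|l|$ and $|k|>2|l|$ show that $\Omega_k\les\Omega_l+\omega_k\br{k-l}^\sigma$. Since $(k,kt)=(l,l\tau)+Y$, the bounds \eqref{B-shift}, \eqref{subadd} and \eqref{Om} yield
\[
W\les\frac{\br\tau}{\br t}e^{-\Gamma/2}e^{\Lambda(\tau,Y)}\frac{\Omega_k(\tau)}{\Omega_l(\tau)}
\les\frac{e^{-\Gamma/2}}{\br Y^\sigma}A(\tau,Y)+\frac{\omega_ke^{-a\tau}}{\br l^n\br t\br\tau^2}A(\tau,Y)=:W^{\mathrm{HL}}+W^{\mathrm{LH}}.
\]
In \eqref{def-G}, the value $\hat g_{k-l}(\tau,\Xi)$ is weighted at the point $Y+(0,\zeta)$. By \eqref{A-shift}, the factor $e^{-|\zeta|}$ in $J$ lets us move the weight there from $Y$.

\smallskip
\noindent\textbf{The low-high term.} Since $\br l^{-1}+\nu\br\Xi\les1+\nu^{1/2}|\Xi|$ and $\omega_k\br\Xi\les\br t+\nu^{1/2}|\Xi|$,
\[
W^{\mathrm{LH}}J\les\br l^{-n}\Big(\frac1{\br\tau}+\nu^{1/2}|\Xi|e^{-Q/4}\Big)\frac{e^{-a\tau}G_{k-l}(\tau)}{\br\tau}.
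\]
The bracket is bounded in $L^2_\tau(0,t)$, because $\nu|\Xi|^2=-\pr_\tau Q$. Therefore
\[
\sup_t\int_0^tW^{\mathrm{LH}}J\,d\tau\les\br l^{-n}\big\|\br\tau^{-1}e^{-a\tau}G_{k-l}\big\|_{L^2_\tau(0,\infty)}.
\]
We have $\|\br l^{-n}u_l\|_{\ell^1}\les R$. By Young's inequality and \eqref{high}, this term contributes $O(R^2)$ to $\|\mathbf N_g\|_B$.

\smallskip
\noindent\textbf{The high-low term.} Here we use \eqref{low}. If $l=k$, then $|\Xi|\le|k|(t-\tau)=|Y|$. So $W^{\mathrm{HL}}J\les R\br{t-\tau}^{3-\sigma}$, whose integral is $O(R)$.

The terms $l\ne k$ contain the echoes. From $k(t-\tau)=(kt-l\tau)-(k-l)\tau$ we get $\br\Xi\le\br\tau\br Y$. Therefore
\begin{align*}
W^{\mathrm{HL}}J&\les R\br Y^{3-\sigma}e^{-a\tau}\Big(\frac{\br\tau}{\br l}e^{-\Gamma/2}+\nu\br\tau^2\Big)\\
&\les R\br{k-l}^{8-\sigma}\Big(\frac{\nu^{-\gamma}\br l}{\br{kt-l\tau}^2}+\nu\br\tau^2e^{-a\tau}\Big).
\end{align*}
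The second line uses the echo inequality \eqref{echo} and $|k|\les\br l\br Y$. This is the only place where the value of $\gamma$ matters. Now
\[
\int_0^t\frac{\br l\,d\tau}{\br{kt-l\tau}^2}\les1,\qquad\int_0^\infty\nu\br\tau^2e^{-a\tau}d\tau\les1.
\]
The first bound includes $l=0$, where the integral equals $t\br{kt}^{-2}$. Since $\sigma-8>n$, Young's inequality shows that this term contributes $O(\nu^{-\gamma}R^2)$ to $\|\mathbf N_g\|_B$. Proposition \ref{prop-M} is proved. \qed

\section{Estimates on the distribution function}\label{sec-g}

We now prove Proposition \ref{prop-g}. Set
\[
\kappa(t)=\nu+\frac\nu{1+t},\qquad w=\br v^me^{\kappa(t)|v|^2},\qquad h=wg,\qquad H=w\mu+h.
\]
Let $q=\nb_vw/w=mv\br v^{-2}+2\kappa v$ and $D=\nb_v-q$. Since $w\nb_vf=D(wf)$, equation \eqref{eq-g} becomes
\begin{equation}\label{eq-h}
\begin{aligned}
\pr_th+v\cdot\nb_xh={}&\big\{\dot\kappa|v|^2h+\nu D\cdot(Dh+vh)\big\}-E\cdot DH\\
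&+\nu\big\{D\cdot(pDH)+(\rho v-M_1)\cdot DH+n\rho H\big\}=:\mathsf L+\mathsf N+\mathsf{CN}.
\end{aligned}
\end{equation}
At time $t$, with $X=(k,\xi+kt)$, define
\[
\|f\|_j=\big\|\br X^jA(t,X)\hat f_k(\xi)\big\|_{\ell^2_kL^2_\xi},\qquad|u|_j=\big\|\br{k,kt}^jA(t,k,kt)\hat u_k\big\|_{\ell^2_k}.
\]
Write $\|\cdot\|=\|\cdot\|_0$, and let $(\cdot,\cdot)$ be its inner product, which is real on real functions. The dissipation is measured by
\[
\cD(f)=\|f\|_{s/2}+\nu^{1/2}\|\nb_vf\|+\nu^{1/2}\|vf\|.
\]

\subsection{Products and velocity weights}

\begin{lem}
For $u=u(x)$ and real $f,f'$,
\begin{gather}
\|uf\|\les|u|_{-1}\|f\|+|u|_0\|f\|_{-1},\qquad|(E\cdot\nb_vf,f)|\les\br t|E|_0\|f\|_{s/2}^2,\label{prod}\\
\|\br v^{-2}f\|+\|v\br v^{-2}f\|\les\|f\|,\qquad|(v_jf,f')-(f,v_jf')|\les\|f\|\|f'\|,\label{mult}\\
\|w\mu\|_1+\|vw\mu\|\les1,\qquad\|G\|_{\ell^2}\les\|h\|+\nu^{1/2}\|\nb_vh\|.\label{emb}
\end{gather}
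\end{lem}

\begin{proof}
In a product $\hat u_l\hat f_{k-l}(\xi)$, the point $(k,\xi+kt)$ is the sum of $(l,lt)$ and $Y=(k-l,\xi+(k-l)t)$. The first bound in \eqref{prod} follows from \eqref{A-prod} and Young's inequality, since $\br l^{1-\sigma}\in\ell^2$. For the second, $E\cdot\nb_v$ is skew-adjoint on $L^2$, so only its commutator with $A$ contributes. Use $|\xi|\le\br t\br Y$, \eqref{A-comm} and Young's inequality.

By \eqref{A-shift}, multiplication by $\psi(v)$ is bounded for $\|\cdot\|$ if $e^{|\xi|/4}\hat\psi\in L^1$. The transform of $\br v^{-2}$ is a multiple of the Green function of $1-\Delta$. This function and its gradient are locally integrable and are $O(e^{-|\xi|/2})$ at infinity. This gives the first bound in \eqref{mult}. The second follows by integrating by parts in $\xi$, since $|\nb A|\les A$.

Consider $w\mu$, $vw\mu$ and $v^\alpha/w$ for $|\alpha|\le4$. They extend holomorphically to $|\operatorname{Im}v|\le\frac12$. Since $m>n+4$ and $\kappa$ is small, they are uniformly integrable on the horizontal planes in this region. Shifting the contour shows that their transforms are $O(e^{-|\xi|/2})$. With \eqref{A-shift}, this gives the first bound in \eqref{emb}. It also gives
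\[
[g]^4_k(\xi)\les\int e^{-|\xi-\xi'|/2}|\hat h_k(\xi')|\,d\xi'.
\]
The weight $(1+\nu^{1/2}|\xi|)A$ changes by a factor $O(\br{\xi-\xi'}e^{|\xi-\xi'|/4})$ between $\xi$ and $\xi'$. The Cauchy-Schwarz inequality now gives the second bound in \eqref{emb}.
\end{proof}

\subsection{The energy estimate}
The point $X$ is constant along free transport, and $-\pr_t\Lambda\gtrsim\br t^{-2}\br X^s$. Hence
\begin{equation}\label{en}
\frac12\frac d{dt}\|h\|^2+c\br t^{-2}\|h\|_{s/2}^2\le(\mathsf L+\mathsf N+\mathsf{CN},h).
\end{equation}

\noindent\textbf{Linear contributions.} Put $\Theta=\|h\|+\nu\|vh\|$. By \eqref{mult},
\begin{equation}\label{q}
\|qf\|\les\|f\|+\nu\|vf\|,\qquad|(q_jf,h)|\les\|f\|\Theta.
\end{equation}
The operator $\nb_v$ is skew-adjoint for $(\cdot,\cdot)$. With \eqref{mult} and \eqref{q}, this gives
\begin{align*}
(D\cdot Dh,h)&\le-\tfrac34\|\nb_vh\|^2+C\Theta^2,\\
(v\cdot\nb_vh,h)&=-\tfrac n2\|h\|^2+O(\|\nb_vh\|\|h\|),\\
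(|v|^2h,h)&\ge\tfrac12\|vh\|^2-C\|h\|^2.
\end{align*}
We expand
\[
\mathsf L=\nu D\cdot Dh+\nu v\cdot\nb_vh-(2\nu\kappa-\dot\kappa)|v|^2h+\nu\big(n-m+m\br v^{-2}\big)h.
\]
Here $2\nu^2+\nu(1+t)^{-2}\le2\nu\kappa-\dot\kappa\les\nu$. For small $\nu$, the part $2\nu^2$ absorbs the error $C\nu^3\|vh\|^2$ that comes from $\nu\Theta^2$. Therefore
\begin{equation}\label{L}
(\mathsf L,h)\le-\frac\nu2\|\nb_vh\|^2-\frac\nu{2(1+t)^2}\|vh\|^2+C\nu\|h\|^2.
\end{equation}

\noindent\textbf{Nonlinear contributions.} By \eqref{U} and the choice of $\omega_k$,
\[
|E|_0+|U|_{-1}+\nu^{1/2}|U|_0\les R\br t^{-3}.
\]
Write $\mathsf N=-E\cdot\nb_vh-E\cdot(\nb_v(w\mu)-qH)$. Then \eqref{prod}, \eqref{emb} and \eqref{q} give
\begin{equation}\label{N}
|(\mathsf N,h)|\les R\br t^{-2}(1+\cD(h))\cD(h).
\end{equation}
For the collisions, \eqref{prod} and $\|\nb_vH\|_{-1}\le\br t\|H\|$ give
\begin{align*}
\nu^{1/2}\big(\|UDH\|+\|UH\|\big)&\les\nu^{1/2}|U|_{-1}\|\nb_vH\|+\nu^{1/2}|U|_0\big(\br t\|H\|+\|qH\|\big)\\
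&\les R\br t^{-2}(1+\cD(h)).
\end{align*}
In $(\mathsf{CN},h)$ we move the outer $D$ and the factor $v$ onto $h$, using \eqref{mult} and \eqref{q}. This gives
\[
|(\mathsf{CN},h)|\les\nu\big(\|UDH\|+\|UH\|\big)\big(\|\nb_vh\|+\|vh\|+\|h\|\big).
\]
So $\mathsf{CN}$ also satisfies \eqref{N}.

Since $R$ is small, \eqref{en}, \eqref{L} and \eqref{N} yield
\begin{equation}\label{energy}
\frac d{dt}\|h\|^2+c\br t^{-2}\cD(h)^2\le C\nu\|h\|^2+CR^2\br t^{-2}.
\end{equation}
At $t=0$ we have $\kappa=2\nu$ and $\Lambda\le3\lambda\br X^s$ with $3\lambda<\lin$. Hence $\|h(0)\|_1\les\eps$. As $C\nu\le2a$, Gr\"onwall's inequality gives
\begin{equation}\label{energy2}
\sup_{t\ge0}e^{-2at}\|h\|^2+\int_0^\infty\br t^{-2}e^{-2at}\cD(h)^2\,dt\les R^2.
\end{equation}
Together with \eqref{emb}, this proves \eqref{high}. It also gives the $H^N$ bounds on $\br v^mg=e^{-\kappa|v|^2}h$.

\smallskip
\noindent\textbf{Existence.} To construct $h$ and justify the computation, add $\iota(\Delta_{x,v}-|v|^2)h$ to the right side of \eqref{eq-h}, with $0<\iota\le\nu$. This contributes at most $-\iota\|\nb_{x,v}h\|^2-\frac\iota2\|vh\|^2+C\nu\|h\|^2$ to \eqref{en}. Let $V=\{f:f,\nb_{x,v}f,vf\in L^2\}$, and let $Ah$ denote the function with transform $A(t,X)\hat h$. By the bounds above, on finite time intervals the linear equation for $Ah$ is given by a bounded bilinear form on $V$. The form is coercive up to a multiple of the $L^2$ norm, and the source lies in $L^2_tV'$. By the theorem of J.-L.~Lions \cite[Theorem 10.9]{Bre}, such an equation has a solution in $L^2_tV\cap H^1_tV'$ for every $L^2$ datum. The energy identity is valid in this class, so \eqref{energy2} holds uniformly in $\iota$. A weak limit as $\iota\to0$ is the required solution.

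\subsection{The pointwise estimate}
In \eqref{src} use $\br\xi\le\br t\br X$ and $\br l^{-1}+\nu\br\xi\les\omega_l(1+\nu^{1/2}|\xi|)$. Then \eqref{A-prod}, \eqref{U} and the Cauchy-Schwarz inequality in $l$ give
\[
\|\cN[\mu+g](t)\|_{\cZ_t}\les R\br t^{-2}e^{-2at}\big(1+\|G(t)\|_{\ell^2}\big).
\]
By \eqref{high} and the Cauchy-Schwarz inequality in time,
\begin{equation}\label{src-int}
\|\gin\|_{\cZ_0}+\int_0^\infty e^{a\tau}\|\cN[\mu+g](\tau)\|_{\cZ_\tau}\,d\tau\les R.
\end{equation}
Since $A$ decreases in time, Lemma \ref{lem-S} and \eqref{A-shift} show that $S(t-\tau):\cZ_\tau\to\cZ_t$ is uniformly bounded. On nonzero modes its norm is $O(e^{-4a(t-\tau)})$. Now \eqref{low} follows from \eqref{duh} and \eqref{src-int}. Proposition \ref{prop-g} is proved. \qed

\section{Zero mode estimates}\label{sec-0}

Suppose that $\hat f_0(0)=0$. The norm $\cZ_\tau$ controls $\hat f_0$ and its gradient, so $|\hat f_0(\xi)|\les|\xi|\br\xi^{-\sigma}\|f\|_{\cZ_\tau}$. For $k=0$ we have $\xi+\zeta=e^{-\nu t}\xi$. Lemma \ref{lem-S} therefore gives
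\[
|\widehat{(S(t)f)}_0(\xi)|\les e^{-\nu t}|\xi|\,e^{-|\zeta|}\br{\xi+\zeta}^{-\sigma}\|f\|_{\cZ_\tau}\les e^{-\nu t}\br\xi^{1-\sigma}\|f\|_{\cZ_\tau}.
\]
This applies to $\gin$ and to $\cN[\mu+g](\tau)$. Since $\nu\le a$, \eqref{duh} and \eqref{src-int} give $|\hat g_0(t,\xi)|\les Re^{-\nu t}\br\xi^{1-\sigma}$. Proposition \ref{prop-0} follows. \qed

\appendix

\section{Elementary inequalities}\label{app-A}

\begin{lem}
For $X,Y\in\R^{2n}$ and $|j|\le1$, uniformly in the omitted variable $t$,
\begin{gather}
\Lambda(X+Y)\le\Lambda(X)+\min\{\Lambda(Y),3\lambda|Y|\},\label{subadd}\\
\br{X+Y}^jA(X+Y)\les e^{|Y|/4}\br X^jA(X),\qquad|\nb A(X)|\les\br X^{s-1}A(X),\label{A-shift}\\
A(X+Y)\les A(X)A(Y)\big(\br X^{-\sigma}+\br Y^{-\sigma}\big),\label{A-prod}\\
\br Y|A(X+Y)-A(Y)|\les\br Y^{s/2}\br{X+Y}^{s/2}A(X)A(Y)\big(\br X^{1-\sigma}+\br Y^{1-\sigma}\big).\label{A-comm}
\end{gather}
\end{lem}

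\begin{proof}
With $y=tr^{s-1}$, we have $r\pr_r\log(r^s\varphi(y))=s+\frac s2(1-s)\frac y{1+y}\in[0,1]$. Hence $0\le r\pr_r\Lambda\le\Lambda\le3\lambda r^s$. As a function of $r\ge1$, $\Lambda$ is thus increasing, subadditive and $3\lambda$-Lipschitz. Since $3\lambda<\frac14$, this gives \eqref{subadd}--\eqref{A-prod}.

If $|X|\le\frac12\br Y$, then $\br{\,\cdot\,}\approx\br Y$ on the segment from $Y$ to $X+Y$. The mean value theorem bounds the left side of \eqref{A-comm} by $C|X|\br Y^se^{\Lambda(X)}A(Y)$. If $|X|>\frac12\br Y$, then $A(X+Y)+A(Y)\les A(X)A(Y)\br Y^{-\sigma}$. In both cases \eqref{A-comm} follows.
\end{proof}

\begin{lem}
Let $k\ne0$, $0\le\tau\le t$ and $\Gamma=\Lambda(\tau,k,kt)-\Lambda(t,k,kt)$. Then
\begin{equation}\label{B-shift}
B_k(t)e^{-4a(t-\tau)}\les\frac{\br\tau}{\br t}e^{-\Gamma/2}\,b(\tau)\Omega_k(\tau)e^{\Lambda(\tau,k,kt)}.
\end{equation}
If $l\ne k$ and $Y=(k-l,kt-l\tau)$, then
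\begin{equation}\label{echo}
\nu^\gamma\br\tau e^{-a\tau}e^{-\Gamma/2}\les|k|^2\br Y.
\end{equation}
\end{lem}

\begin{proof}
Between $\tau$ and $t$, the product $b\Omega_k$ grows at most by the factor $(\br t/\br\tau)^{2\sigma+6}e^{4a(t-\tau)}$. If $1+t>2(1+\tau)$, then $\varphi(\tau)-\varphi(t)\gtrsim\varphi(t)$, and so $\Gamma\gtrsim\br t^{s/2}$. In this case $e^{-\Gamma/2}$ absorbs any power of $\br t$, and both claims follow.

Suppose that $1+t\le2(1+\tau)$. Then \eqref{B-shift} is clear, and so is \eqref{echo} if $\tau\le2\br Y$. In the remaining case $2\le\tau\le t\le3\tau$, and
\[
|k|(t-\tau)\ge|k-l|\tau-|kt-l\tau|\ge\tau/2.
\]
Put $r=\br{k,kt}\approx|k|\tau$ and $y=\tau r^{s-1}$. Then $y\approx\tau^s|k|^{s-1}\approx r^s/|k|$. The last summand of $\Lambda$ gives
\[
\Gamma\gtrsim r^s\,\frac{(t-\tau)r^{s-1}}{(1+y)^{3/2}}\gtrsim\frac{y^2}{(1+y)^{3/2}}.
\]
Let $\beta=(1-3\gamma)/s>0$. The definition of $\gamma$ gives $(1-s)\beta\le2$. Since $\nu^\gamma e^{-a\tau}\les\tau^{-3\gamma}$, the left side of \eqref{echo} is at most a constant times
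\[
\tau^{1-3\gamma}e^{-\Gamma/2}\approx|k|^{(1-s)\beta}y^\beta e^{-\Gamma/2}\les|k|^2.\qedhere
\]
\end{proof}

\begin{lem}\label{lem-B}
We have $\|uu'\|_B\les\|u\|_B\|u'\|_B$. Convolution in time of the modes $k\ne0$ with kernels $O(e^{-c_*|k|t})$ is bounded for $\|\cdot\|_B$.
\end{lem}

\begin{proof}
Since $\Omega_k\les\Omega_l+\Omega_{k-l}$, \eqref{subadd} and \eqref{Om} give $B_k\les B_lB_{k-l}(\br l^{-n}+\br{k-l}^{-n})$. Young's inequality proves the first claim. For $k\ne0$ and $\tau\le t$, \eqref{subadd} gives
\[
B_k(t)\le\big(b(t)/b(\tau)\big)^2e^{3\lambda|k|(t-\tau)}B_k(\tau)\les e^{4\lambda|k|(t-\tau)}B_k(\tau),
\]
because $a$ is small. Since $4\lambda\le c_*/4$, the second claim follows.
\end{proof}

\section{Properties of $S$}\label{app-S}

\begin{proof}[Proof of Lemma \ref{lem-S}]
As a function of $\xi$, $Q$ is a nonnegative quadratic with Hessian $(1-e^{-2\nu t})I$. Hence $|\nb_\xi Q|^2\le2Q$, and $|\pr_\xi^\alpha e^{-Q}|\les e^{-3Q/4}$ for $|\alpha|\le3$. Also $\nb_\xi\Xi=e^{-\nu t}I$. By \eqref{def-S}, it remains to show that
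\begin{equation}\label{Qlow}
|\zeta|+4at\mathbf 1_{k\ne0}\le Q/2+C.
\end{equation}
If $k=0$, then $|\zeta|^2=(1-e^{-\nu t})^2|\xi|^2\le2Q$, which gives \eqref{Qlow}.

Let $k\ne0$. Since $\dot\Xi=k-\nu\Xi$,
\[
|\zeta|=\nu\Big|\int_0^t\Xi\,d\tau\Big|\le(\nu tQ)^{1/2}\le Q/4+\nu t.
\]
On an interval $[t_0,t_0+\nu^{-1/3}]$ we have
\[
\Xi(t_0)+k(\tau-t_0)=\Xi(\tau)+\nu\int_{t_0}^\tau\Xi.
\]
The squared $L^2$ norm of the left side on this interval is at least $|k|^2/(12\nu)$. That of the right side is at most $4\int|\Xi|^2$. So every such interval contributes at least $\frac1{48}$ to $Q$, and $Q\ge(\nu^{1/3}t-1)/48$. For small $\nu$ this gives $(4a+\nu)t\le Q/4+1$, and \eqref{Qlow} follows.
\end{proof}

\end{document}
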